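# The Control Complexity of Approval and Scoring Rules: Every Domain between the Single-Peaked Case and the General Case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Election control is often easy for single-peaked votes and NP-complete for arbitrary votes. The border has so far been sought one relaxation of single-peakedness at a time. We determine it for all preference domains that are closed under deleting a candidate and under adding a last-ranked candidate at an end of the axis. The single-peaked domain is the smallest of these, and the unrestricted domain is the largest. On each of them, control by adding votes and control by deleting votes are either polynomial-time solvable or NP-complete, and five explicit ballot patterns decide which. This holds for Approval, for $r$-Approval with $r$ in the input, for every fixed truncated scoring vector, and for every family of such vectors that uses finitely many values and is closed under deleting entries. For fixed vectors we also classify control by adding or deleting candidates. In particular, one swap per vote away from single-peakedness makes Approval control by deleting votes NP-complete, whereas control by adding votes stays easy for any fixed number of swaps.

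## 1. Introduction

In a control problem, the organizer of an election tries to make a distinguished candidate win by adding or deleting a limited number of votes or candidates [1]. Many of these problems are NP-complete. Faliszewski, Hemaspaandra, Hemaspaandra and Rothe [8] showed that the hardness can vanish when the votes are single-peaked [3]. Since real electorates are at best close to single-peaked, one wants to know which deviations bring the hardness back.

Earlier work answers this for individual domains. Faliszewski, Hemaspaandra and Hemaspaandra [7] proved that candidate control for Plurality is easy if each vote is a bounded number of swaps from single-peaked. They also proved it NP-complete for *Swoon-SP* votes, which are single-peaked apart from the top choice. Yang and Guo [16] studied $r$-Approval when a vote may have $k$ peaks. With two peaks, adding votes is easy for fixed $r$ and hard for $r$ in the input, and deleting votes is hard for $r\ge3$. With three peaks, adding votes is hard for $r\ge4$. They asked about other rules and other relaxations, including those defined by swaps. Yang later proved hardness for Borda in single-peaked elections [14] and treated two further domains [15]. On the unrestricted domain, vote control is classified for $r$-Approval [11] and for all pure scoring rules [9, 10]. We know of no earlier classification that ranges over all domains of a general kind.

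We consider every class of votes along an axis that has two closure properties.

- **(D1)** Deleting a candidate from a vote of the class gives a vote of the class.
- **(D2)** Adding a new leftmost or rightmost candidate and ranking it last gives a vote of the class.

The single-peaked votes are exactly those generated by (D2). The $k$-peaked votes, the Swoon-SP votes, the votes within $k$ swaps of single-peakedness [6, 7], and all votes are further examples.

Write the set of top-ranked candidates of a vote as a 0/1 word along the axis. The complexity of control turns out to depend only on which of the following *patterns* occur for arbitrarily large $n$, up to reversal.

| | pair $10^n1$ | triple $10^n10^n1$ | satellite $1^n0^n1$ | hole $1^n01^n$ | notch $101^n$ |
|---|---|---|---|---|---|
| single-peaked | no | no | no | no | no |
| within $k\ge1$ swaps | no | no | no | no | yes |
| Swoon-SP | yes | no | yes | no | yes |
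| 2-peaked | yes | no | yes | yes | yes |
| $k$-peaked ($k\ge3$), general | yes | yes | yes | yes | yes |

*Table 1. The five patterns in some domains.*

| Rule | Adding votes | Deleting votes | Adding or deleting candidates |
|---|---|---|---|
| fixed vector $\alpha$ of length $\ell$ (Theorems 1, 4) | triple, $\ell\ge3$ and $\alpha\ne(a,a,a)$ | pair, $\ell\ge2$ and $\alpha\ne(a,a)$ | pair |
| Approval, or $r$-Approval with $r$ in the input (Theorem 2) | triple, satellite or hole | pair or notch | not considered |
| scoring family (Theorem 3) | triple, satellite, hole, or unbounded depth | pair, notch, or infinitely many nonconstant vectors | not considered |

*Table 2. Our results. A problem is NP-complete under the stated condition and polynomial-time solvable otherwise.*

Together, the tables recover the polynomial-time and NP-completeness results for $k$-peaked elections in [16], in the nonunique-winner model, and extend them to all truncated scoring vectors. They also settle vote control for swap-bounded electorates. The last row is new already for single-peaked elections. There, both vote control problems are hard for the vectors $(2,1,\dots,1)$. For $(2,\dots,2,1)$, adding votes is easy and deleting votes is hard.

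Two parts of the proof may be useful elsewhere. The first is a sweep algorithm for ballots that are intervals with perturbed ends (Lemma 3). The second is a simulation of planar circuits by packing equally long, almost consecutive sets under one uniform capacity (Lemma 8).

## 2. Preliminaries

**Votes and domains.** Candidates are consecutive integers, whose natural order is the *axis*. A *vote* is a linear order of the candidates. A *domain* $\mathcal D$ is a nonempty class of votes, on axes of all lengths, that is invariant under order-preserving renaming and satisfies (D1) and (D2). Every domain contains all single-peaked votes. Reversing all axes does not affect complexity, and we do so when convenient.

A *top set* of a vote consists of its $j$ best candidates, for some $j$. The top sets of votes in $\mathcal D$, written as words, form a language $L(\mathcal D)$ that is closed under deleting letters. The *hull* of a set is the smallest interval containing it. A *gap* is a maximal run of zeros inside the hull.

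**Rules.** A *scoring vector* is a sequence of integers $\alpha_1\ge\dots\ge\alpha_\ell>0$. A vote gives $\alpha_i$ points to its $i$-th candidate, and no points to those after position $\ell$. The resulting function on candidates is a *ballot*, and the candidates with positive points form its *support*. We scale $\alpha$ so that its entries have greatest common divisor 1 when needed. The vector $1^r$ gives *$r$-Approval*. In *Approval*, each ballot is an arbitrary word of $L(\mathcal D)$.

The *depth* of $\alpha$ is the number of entries smaller than $\alpha_1$. A *scoring family* is an infinite set of scoring vectors that uses finitely many values and is closed under deleting entries. For a family, the vector is part of the input.

**Problem definitions.** Each problem is given an axis, votes from $\mathcal D$, a candidate $p$ and a budget $R$. It asks whether $p$ can be given a highest score by at most $R$ of the following actions.

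- **AV:** adding a vote from a given list of unregistered votes.
- **DV:** deleting a vote.
- **AC:** adding a candidate from a given set of unregistered candidates. The votes rank these as well.
- **DC:** deleting a candidate other than $p$.

**Remarks.** We use the nonunique-winner model. Membership of the votes in $\mathcal D$ is a promise, and $\mathcal D$ need not be decidable. Solutions can clearly be verified in polynomial time, so we prove only hardness and algorithms.

**Patterns.** A domain *admits* a pattern of Table 1 if, for every $n$, the word or its reversal is in $L(\mathcal D)$. Fix $K\ge1$ such that, for each pattern that is not admitted, neither the word with $n=K$ nor its reversal is in $L(\mathcal D)$.

Table 1 is easy to check. The top sets of $k$-peaked votes are the unions of at most $k$ intervals. Those of Swoon-SP votes are intervals with at most one extra candidate. After $k$ swaps in a single-peaked vote, a top set differs from an interval only within distance $k$ of its ends. One swap in $3\succ4\succ\dots\succ n+2\succ2\succ1$ produces a notch.

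**Lemma 1.** *Let $X$ be a top set of a vote in $\mathcal D$.*

1. *If $\mathcal D$ admits no pairs, every gap of $X$ is shorter than $K$.*
2. *If $\mathcal D$ admits no triples, $X$ has at most one gap of length at least $K$.*
3. *If $\mathcal D$ admits neither pairs nor notches, $X$ is an interval or its hull has at most $2K^2$ candidates.*
4. *If $\mathcal D$ admits neither satellites nor holes and $|X|\ge2K$, then $X$ contains every candidate of its hull that is at distance at least $K^2$ from both ends.*

*Proof.* Parts 1 and 2 follow by deleting letters. If $X$ has a gap and $|X|\ge2K$, one side of the gap has $K$ ones, which gives a notch. With part 1, this proves part 3.

In part 4, each gap has fewer than $K$ ones on one side, as there are no holes. It then has at least $K$ ones on the other side, so it is shorter than $K$, as there are no satellites. Hence it lies within distance less than $K^2$ of an end. ∎

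Our reductions have to write down complete votes.

**Lemma 2.**

1. *If $\mathcal D$ admits satellites, holes or notches, then, up to reversal, one can construct in polynomial time a vote of $\mathcal D$ with any prescribed top set $0^*1^i0^j10^*$, $0^*1^i01^j0^*$ or $0^*101^i0^*$, respectively.*
2. *Let $\mathcal D$ admit pairs and let $s\ge2$ be fixed. The ranks $1,\dots,s$ can be arranged into two blocks of consecutive candidates, with ranks 1 and 2 in different blocks, so that the following holds. For every placement of the blocks in this order on an axis, one can construct in polynomial time a vote of $\mathcal D$ with these top $s$ ranks. Candidates outside the hull of the blocks are ranked last.*
3. *If $\mathcal D$ admits triples and $s\ge3$, the analogous statement holds with three nonempty blocks.*

*Proof.* Take votes that exhibit the pattern for growing $n$. In parts 2 and 3, each long gap of the pattern contains a long run that avoids the top $s$ candidates. Keep these runs and the top $s$ candidates, and delete everything else. In all cases the axis now consists of a bounded number of single candidates and long runs.

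Of any two runs, the better half of one is ranked above the worse half of the other. Similarly, a single candidate is above or below half of a run. So we can keep a constant fraction of each run and have every run ranked consecutively. By the Erdős–Szekeres theorem, we can also have every run ranked monotonically.

Only finitely many forms of vote remain, so one form occurs with arbitrarily long runs. Now (D1) gives all run lengths, and (D2) supplies the outer candidates. ∎

## 3. Control by Adding or Deleting Votes

Fix a domain $\mathcal D$. The results of this section are the following.

**Theorem 1.** *Let $\alpha$ be a fixed scoring vector of length $\ell$. AV is NP-complete if $\mathcal D$ admits triples, $\ell\ge3$, and $\alpha$ is not of the form $(a,a,a)$. DV is NP-complete if $\mathcal D$ admits pairs, $\ell\ge2$, and $\alpha$ is not of the form $(a,a)$. In all other cases the respective problem is in P.*

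**Theorem 2.** *Consider Approval, or $r$-Approval with $r$ in the input. AV is NP-complete if $\mathcal D$ admits triples, satellites or holes. DV is NP-complete if $\mathcal D$ admits pairs or notches. In all other cases the respective problem is in P.*

**Theorem 3.** *Let $\mathcal A$ be a scoring family. AV is in P if $\mathcal A$ has bounded depth and $\mathcal D$ admits no triples, satellites or holes. DV is in P if only finitely many vectors of $\mathcal A$ are nonconstant and $\mathcal D$ admits neither pairs nor notches. In all other cases the respective problem is NP-complete.*

### 3.1 Common tools

The first tool extends the dynamic program of [16] from ballots of bounded size to long ballots. Let the candidates be $1,\dots,m$, and let $B\ge1$ and the number of points per candidate in a ballot be bounded by constants.

A ballot is *compact* if its support lies in the union of $[p-B,p+B]$ and an interval of at most $B$ candidates, its *window*. It is *wide* if its support has a hull $[i,j]\ni p$ and it gives $a$ points to every candidate in $[i+B,j-B]$. The value $a$ is the same for all wide ballots.

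A selection $S$ of ballots is *regular* if there is an integer function $\theta$ such that:

- $|\theta(\tau+1)-\theta(\tau)|\le1$ and $\theta(\tau)\ge|\tau-2p|$, with equality in the latter at $\tau=\pm4(m+B)$;
- a wide ballot is in $S$ if $j-i\le\theta(i+j)-2B$, and is not in $S$ if $j-i>\theta(i+j)$.

If there are no wide ballots, every selection is regular.

**Lemma 3.** *Given initial scores, an integer $k$, and a list of ballots each labelled compact or wide, one can decide in polynomial time whether adding some regular selection of $k$ ballots makes $p$ a winner.*

*Proof.* We describe a nondeterministic procedure that stores $O(B)$ integers of polynomial size. Its configuration graph has polynomial size, which proves the lemma.

The procedure guesses the final score of $p$ and the number of selected wide ballots. It then lets $\tau$ run from $-4(m+B)$ to $4(m+B)$, guessing $\theta(\tau)$ step by step. Put
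$$x=\frac{\tau-\theta(\tau)}2,\qquad y=\frac{\tau+\theta(\tau)}2 .$$
Both are nondecreasing and grow by at most 1 per step. The value $x$ moves from below $-3B$ to $p$, and $y$ moves from $p$ to above $m+3B$.

At time $\tau$ we decide the wide ballots with $i+j=\tau$. Such a ballot is selected if $i\ge x+B$, or equivalently $j\le y-B$. It is rejected if $i<x$, or equivalently $j>y$. The others are guessed one at a time.

Candidates within distance $3B$ of $p$ are always *active*. A candidate further left is active while it is within $3B$ of $x$. A candidate further right is active while it is within $3B$ of $y$. For each active candidate we count the points it receives while active.

A compact ballot is decided at the start if its window is within $3B$ of $p$. Otherwise it is decided when $x$ or $y$ first reaches the left end of its window. In both cases its whole support is active.

It remains to find the points that a candidate $c$ receives from wide ballots while it is not active. Let $c<p-3B$. Ballots selected after its active period have $i\ge x>c$ and give it nothing. Before that period, a ballot $v$ with $v(c)\ne a$ has $i>c-B\ge x+B$, so it is necessarily selected. Hence, when $c$ becomes active, its points from wide ballots are
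$$a\cdot(\text{number of wide ballots selected so far})-\sum_v\,(a-v(c)).$$
Here the sum runs over *all* earlier wide ballots of the list, so it can be read from the input.

The case $c>p+3B$ is symmetric in time. It uses the number of wide ballots still to be selected. Thus the final score of each candidate is known when it ceases to be active, or at the end, and we compare it with the guessed score of $p$. Finally we verify the guesses and the size of the selection. ∎

The second tool prescribes scores using only single-peaked votes.

**Lemma 4.** *Let $\alpha$ have bounded entries with greatest common divisor 1. Given an interval $I$ and integers $e(c)$, $c\in I$, in unary, one can construct in polynomial time single-peaked votes and a number $H\ge\alpha_1$ with the following properties. Each $c\in I$ has score $H+e(c)$. Every other candidate has score at most $H$, and score 0 if its distance from $I$ exceeds $3\ell$.*

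*Proof.* A *sheet* over an interval $W$ consists of all translates of one single-peaked ballot whose support meets $W$. It gives exactly $\sum_i\alpha_i$ points to each candidate in $W$, and at most that to any other.

Put $\alpha_{\ell+1}=0$ and $\delta_j=\alpha_j-\alpha_{j+1}$. A single-peaked vote may rank $c+1,\dots,c+j-1$ first, followed by $c$ and $c+j$ in either order. Swapping these two moves $\delta_j$ points between them.

Take a sheet over $W=[\min I,\max I+2\ell]$, and make this swap in the translates at $c,c+j,c+2j,\dots$. This moves $\delta_j$ points, in a direction of our choice, between $c\in I$ and a candidate of $W$ at distance more than $\ell$ from $I$.

The $\delta_j$ have greatest common divisor 1, so $O(|e(c)|)$ sheets produce the offset $e(c)$. Finally, add enough sheets over $I$. They give nothing to the distant candidates used above, whose scores therefore end up at most $H$. ∎

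In the reductions, some *test candidates* carry a *cap*. A set of ballots *respects the caps* if it gives each test candidate at most its cap.

**Lemma 5.** *Given caps, an integer $n$, and votes that all give $p$ the same number $\sigma>0$ of points, one can construct an AV instance that is a Yes-instance exactly when some $n$ of these votes respect the caps.*

*Proof.* Use the given votes as the unregistered votes, and put $R=n$. Add a test candidate with cap 0 outside all supports. Give cap $n\alpha_1$ to all remaining candidates other than $p$. Apply Lemma 4 with $e(p)=0$ and $e(c)=n\sigma-\operatorname{cap}(c)$. The new test candidate forces $n$ additions. After $n$ additions, $p$ wins exactly when the caps are respected. ∎

Most of our reductions start from the following NP-complete problem. Its form is obtained from Tovey's construction [13] by renaming literals.

> **Restricted SAT**
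> *Input:* A CNF formula with at most three literals per clause, in which each variable occurs twice positively and once negatively, in three different clauses.
> *Question:* Is the formula satisfiable?

### 3.2 Proof of Theorem 1

**Algorithms.** AV for 3-Approval and DV for 2-Approval are in P on all votes [11].

In the other easy cases of AV, discard the unregistered votes that give $p$ nothing. If $\ell\le2$, or if $\mathcal D$ admits no triples, the remaining ballots are compact with $B=\ell K$, by Lemma 1. In the other easy cases of DV, all ballots are compact, and we select the votes that remain. Lemma 3 applies to both.

**Hardness.** For DV, Lemma 2 gives nonempty words $f,g$ of scores such that every ballot $0^*f0^*g0^*$ is available. By assumption, $f$ and $g$ are not the same single letter.

For AV, it gives ballots $0^*f0^*g0^*h0^*$. As $\alpha\ne(a,a,a)$, we may assume, up to reversal, that $f$ and $g$ are not the same single letter. We then keep $h$ in one fixed position at the far right, with $p$ inside it.

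Take a formula of Restricted SAT. The following gadget is modelled on reductions for job interval selection [12] and graph balancing [5].

**Sites.** Each literal has a private interval, its *site*, with one *blocking* placement and two *using* placements of $f$ or $g$.

- Suppose one of the words, say $w=w_1\cdots w_t$, has $t\ge2$. Place $w$ at the offsets $0$, $t-1$ and $2t-2$. The middle placement is the blocking one. The two candidates where placements overlap are tests with cap $\max(w_1,w_t)$.
- Otherwise the words are two different letters $a<b$. The site is one test candidate with cap $\max(b,2a)$. The blocking placement is $b$, and both using placements are $a$.

In either case, the blocking placement alone respects the caps, and so do the two using placements together. The blocking placement together with a using placement does not.

**Groups.** Each variable $x$ has a group of two ballots, which block the sites of $x$ and of $\neg x$, respectively. Each clause has a group with one ballot per literal, which uses the site of that literal. Different occurrences of a literal take different using placements.

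The ballots of a group put their other word on a common private interval, the *selector* of the group. It lies to the left or right of all sites, as the order of $f$ and $g$ requires. Read "blocked" as "false". Then one ballot per group can be chosen within the caps exactly when the formula is satisfiable.

**Adding votes.** On each selector take a candidate that receives the largest letter $\mu$ of the word placed there, and give it cap $\mu$. At most one ballot per group can now be chosen. Apply Lemma 5 with $n$ equal to the number of groups.

**Deleting votes.** Let $I$ contain all sites and a separate candidate $p$, and put the selectors far from $I$. Apply Lemma 4 with $e(p)=0$, with $e(c)=-\operatorname{cap}(c)$ on tests, and with $e(c)=-3\alpha_1$ elsewhere.

Add all ballots of all groups. For each selector also add $\lfloor H/\mu\rfloor-1$ *fillers*. A filler has the group's word on the selector and the other word on fresh candidates far from $I$. Let $R=\sum(q-1)$, where $q$ runs over the group sizes.

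($\Rightarrow$) Given a satisfying assignment, keep the corresponding ballot of each group and delete the others. Then $p$ has score $H$, and nobody has more.

($\Leftarrow$) The score of $p$ cannot exceed $H$. So the selector of a group of size $q$ must lose at least $q-1$ votes. This uses up the budget. Hence the votes from Lemma 4 all remain, as does at least one ballot of each group. These ballots respect the caps, so the formula is satisfiable. ∎

### 3.3 Proof of Theorem 2

It suffices to give algorithms for Approval and hardness proofs for $r$-Approval.

**Algorithm for adding votes.** Suppose that $\mathcal D$ admits no triples, satellites or holes. Keep only the unregistered ballots that contain $p$, and put $B=2K^2$. By Lemma 1, those with fewer than $2K$ approvals are compact and the others are wide.

Take a solution $S$ with the fewest approvals in total. If a ballot in $S$ strictly contains another unregistered ballot, the latter is also in $S$, since otherwise we could exchange them. Let $\theta(\tau)$ be the maximum of $|\tau-2p|$ and of the numbers
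$$(j-i)-|\tau-(i+j)|$$
over the hulls $[i,j]$ of wide ballots in $S$. Every wide ballot in $S$ has $j-i\le\theta(i+j)$.

Now let a wide ballot with hull $[i',j']$ satisfy $j'-i'\le\theta(i'+j')-2B$. Since $p\in[i',j']$, we have $j'-i'\ge|i'+j'-2p|$. So the maximum is attained by a ballot of $S$, with hull $[i,j]$ say. The inequality then gives $i'\ge i+B$ and $j'\le j-B$. Thus the first ballot is strictly contained in the second, and belongs to $S$.

Hence $S$ is regular. We apply Lemma 3 for each $k\le R$.

For deleting votes we combine dynamic programming with interval covering.

**Lemma 6.** *If $\mathcal D$ admits neither pairs nor notches, DV for Approval is in P.*

*Proof.* Only ballots that miss $p$ are worth deleting. We need a smallest set $S$ of them that covers each candidate $c$ at least as often as the lead of $c$ over $p$.

Call a ballot *short* if its hull has at most $B=2K^2$ candidates, and *long* otherwise. By Lemma 1, long ballots are intervals.

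Choose an optimal $S$ with the most approvals in total. If $S$ contains a short ballot with left end $c$, it contains every long ballot that includes $[c,c+B]$. Otherwise an exchange would increase the total.

List $0$, $m$ and the left ends of the short ballots in $S$ in increasing order. For consecutive values $c<c'$, the ballots of $S$ with left end in $(c,c']$ are:

- some short ballots with left end $c'$;
- all long ballots with left end in $(c,c']$ and right end at least $c'+B$;
- some other long ballots with left end in $(c,c']$.

Call any set of this form a *$(c,c')$-piece*. After choosing consecutive pieces up to $c$, the coverage of every candidate beyond $c+B$ is determined by the input. It comes from all long ballots that start at or before $c$ and reach that candidate.

Build an acyclic graph with vertices $(c,z)$, where $z$ lists lower bounds on the coverage of $c+1,\dots,c+B$ so far. The arc from $(c,z)$ to $(c',z')$ has as its weight the least size of a $(c,c')$-piece that, together with the earlier coverage, meets the demands in $(c,c']$ and the bounds $z'$.

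To compute this weight, enumerate the multiplicities of the at most $2^B$ kinds of short ballot with left end $c'$. What remains is a multicover problem with intervals. Its matrix has consecutive ones and is totally unimodular, so it is solvable in polynomial time.

Every path from $(0,\mathbf0)$ to $(m,\mathbf0)$ gives a cover, and $S$ gives a path of weight at most $|S|$. A shortest path therefore solves the problem. ∎

Hardness for triples and for pairs follows from Theorem 1. The remaining cases are covered by the next two lemmas, which are also used for Theorem 3.

**Lemma 7.** *AV is NP-hard for $r$-Approval with $r$ in the input if $\mathcal D$ admits satellites or holes. For fixed $b>a$, it is also NP-hard on single-peaked votes for the vectors $(b,a,\dots,a)$.*

*Proof.* In each case, for every $s$, we have ballots $v(i,j)$ that give $a$ points to each candidate in $(i-s,i]$ and an additional $w$ points to $j$.

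| Case | $a$ | $w$ | position of $j$ |
|---|---|---|---|
| satellite | $1$ | $1$ | $j>i$ |
| hole | $1$ | $-1$ | $j\in(i-s,i]$ |
| peak | $a$ | $b-a$ | $j\in(i-s,i]$ |

To *charge $c$ rather than $c'$* means to take $j=c$ if $w>0$, and $j=c'$ if $w<0$. Compared with the opposite choice, this gives $c$ exactly $|w|$ more points.

Take a formula of Restricted SAT. We create a *main group* for each variable and a *link group* for each positive occurrence. Let $n$ be the total number of groups.

**Candidates.** Group $g$ has an anchor $P_g=P_1+3(g-1)$. If $g$ is the main group of $x$, then $P_g+1$ and $P_g+2$ are *ports*, one for each positive occurrence of $x$. There is also a candidate for each clause and a *spare* candidate for each variable.

In the satellite case, the order from left to right is: link anchors, main anchors, then clause and spare candidates. In the other cases these three parts come in the opposite order. Groups are always numbered from left to right. Together the parts fill an interval of length $O(n)$. Put $p$ just to its left, and take $s$ to be a large multiple of $n$.

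**Votes.** Each group has two ballots.

- In the main group $g$ of $x$, the *true* ballot has $i=P_g$ and charges the clause containing $\neg x$ rather than the spare candidate of $x$. The *false* ballot has $i=P_g+2$ and makes the opposite choice.
- Both ballots of a link group $g$ have $i=P_g$. One charges the port of its occurrence rather than the clause of that occurrence. The other makes the opposite choice.

The order of the candidates makes all these ballots available. Each gives $a$ points to $p$.

**Caps.** The candidate $P_g-s$ receives $a$ points from exactly the ballots of groups before $g$. Give it cap $(g-1)a$. The candidate $P_g$ receives $a$ points from exactly the ballots of groups $g,\dots,n$. Give it cap $(n-g+1)a$. A set of $n$ ballots respects these caps exactly when it has one ballot per group. This use of both ends of an interval through $p$ comes from [16].

Now consider such sets. The score of a clause $C$ is its least possible value plus $|w|$ for each group that charges it. Set its cap to that least value plus $(|C|-1)|w|$. This forbids only that all its groups charge it.

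The score of a port is its least possible value, plus $a$ if the variable is false, plus $|w|$ if its link charges it. Set its cap to that least value plus $\max(a,|w|)$. This forbids only that both events occur.

Thus a link can avoid charging its clause exactly when its variable is true. A main group avoids charging its clause exactly when its variable is false. So $n$ ballots can respect the caps exactly when the formula is satisfiable. Apply Lemma 5. ∎

**Lemma 8.** *DV is NP-hard for $r$-Approval with $r$ in the input if $\mathcal D$ admits notches. For fixed $b>a$, it is also NP-hard on single-peaked votes for the vectors $(b,\dots,b,a)$.*

The proof of Lemma 8 is in the appendix. This completes the proof of Theorem 2. ∎

### 3.4 Proof of Theorem 3

**Algorithms.** The algorithm for DV follows from Theorems 1 and 2.

For AV, let $h$ bound the depth, put $B=(h+3K)K$, and discard the unregistered votes that give $p$ nothing. If $\ell<2K+h$, all remaining ballots are compact.

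Otherwise apply Lemma 1(4) twice: to the support, and to the set of candidates that receive $\alpha_1$ points. The hull $[i,j]$ of the support has between $\ell$ and $\ell+2K^2$ candidates, and all of $[i+B,j-B]$ receives $\alpha_1$ points. So all ballots are wide. With $\theta(\tau)=\max(|\tau-2p|,\ell+2K^2)$, every selection is regular. Lemma 3 applies in both cases.

**Hardness.** By the pigeonhole principle, $\mathcal A$ contains the constant vectors of all lengths for some value. So the hardness results of Theorem 2 carry over.

If the depth is unbounded, $\mathcal A$ contains all vectors $(b,a,\dots,a)$ for some $b>a$, and Lemma 7 applies. If infinitely many vectors are nonconstant, $\mathcal A$ contains all vectors $(b,a,\dots,a)$ or all vectors $(b,\dots,b,a)$ for some $b>a$. Lemma 8 handles the second case, and the next lemma handles the first.

**Lemma 9.** *For fixed $b>a$, DV is NP-hard on single-peaked votes for the vectors $(b,a,\dots,a)$.*

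*Proof.* Take the $2n$ ballots and the caps from the peak case of Lemma 7, where $w=b-a$. Call these ballots *original*. A clause $C$ has cap $na+(|C|-1)w$, and a port of group $g$ has cap $(n-g)a+\max(a,w)$.

Now let $p=P_1-s$, which has cap 0, and put $R=n$. Directly to the left of the clause and spare candidates, choose an interval $Z$ of $n+1$ further tests with cap $na$. Every original ballot gives each of them $a$ points.

**Auxiliary votes.** Let $M$ be twice the number of tests. We add votes with the following supports, each an interval of $s$ candidates.

1. For each $g$, one support ending at $P_g-s$.
2. For each $g$, one support starting at $P_g+3$. If $g$ is a main group and $w>a$, it starts at $P_g+1$ instead.
3. $M$ supports ending at $\max Z$, and $M$ supports starting at $\max Z+1$.

We distribute the peaks of the votes of type 3 as follows. A clause $C$ gets $3-|C|$ peaks. A port gets one peak if $w>a$. Every other test gets two. All remaining peaks of auxiliary votes go to distinct candidates that are neither tests nor spare. There is room for this because $s$ is a large multiple of $n$.

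Put $H=(n+M)a+2w$. The following table counts the auxiliary supports and peaks at each test. It shows that each test $c$ receives exactly $H-\operatorname{cap}(c)$ from the auxiliary votes.

| Test | supports | peaks |
|---|---|---|
| $P_g-s$ | $M+n-g+1$ | 2 |
| member of $Z$ | $M$ | 2 |
| clause $C$ | $M$ | $3-\lvert C\rvert$ |
| $P_g$, or a port of $g$ if $w\le a$ | $M+g-1$ | 2 |
| port of $g$ if $w>a$ | $M+g$ | 1 |

($\Rightarrow$) If the formula is satisfiable, keep $n$ original ballots that respect the caps and delete the other $n$. Then $p$ has score $H$, and no test has more. Any other candidate lies in at most $n+M$ supports and has at most one peak.

($\Leftarrow$) Suppose that at most $n$ deletions make $p$ win. Some $z\in Z$ is not the peak of any deleted vote. Initially $z$ leads $p$ by $na$. Every auxiliary support that contains $z$ also contains $p$. So exactly $n$ original ballots are deleted, and nothing else. The remaining ones respect the caps, and the formula is satisfiable. ∎

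This completes the proof of Theorem 3. ∎

## 4. Candidate Control and Parameterized Complexity

Yang and Guo [16] proved W[1]-hardness of deleting candidates for Plurality with three peaks. The next theorem shows that two peaks suffice, for every scoring vector. Its algorithm follows the locality argument of [7].

**Theorem 4.** *Let $\alpha$ be a fixed scoring vector. If $\mathcal D$ admits no pairs, AC and DC are in P. Otherwise both are NP-complete. Moreover, AC is then W[2]-hard and DC is W[1]-hard with respect to $R$.*

*Proof.* Suppose that $\mathcal D$ admits no pairs. Consider a vote restricted to the participating candidates, and a candidate $c$. The candidates ranked at least as high as $c$ form a top set, whose gaps are shorter than $K$. So the points of $c$ are determined by the $\ell K$ nearest participants on each side.

Guess the final score of $p$ and scan the axis. Store the last $2\ell K+1$ participants and the number of actions used, and check each score once it is determined. This is a dynamic program of polynomial size.

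Now suppose that $\mathcal D$ admits pairs, and apply Lemma 2 with $s=\ell+1$. Up to reversal, rank $\ell+1$ lies in the right block. For distant candidates $d<t$ we thus have a vote $\pi(d,t)$ in which $d$ is among the top $\ell$ and $t$ has rank $\ell+1$. The rest of the top $\ell+1$ are within distance less than $\ell$ of $d$ or $t$. As long as these neighbours participate, $t$ gets $\alpha_\ell$ points if $d$ is absent and none otherwise.

We reduce from Hitting Set for AC and from Independent Set for DC. These are NP-complete, and respectively W[2]-hard and W[1]-hard in the solution size $R$ [4]. View an instance as a hypergraph with $n$ vertices.

**Candidates.** From left to right, place a candidate $d$ for each vertex, a candidate $t_e$ for each edge $e$, and $p$. Separate them from each other and from the ends by $4\ell+R+2$ dummy candidates.

**Votes.** For each $d\in e$, take $\alpha_1$ copies of $\pi(d,t_e)$. Put $u=\alpha_1\alpha_\ell$.

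A *rightward vote from $c$* ranks $c,c+1,\dots$ up to the end of the axis, and then $c-1,c-2,\dots$. Leftward votes are symmetric. To give $c$ a *base score* divisible by $\alpha_1$, use rightward and leftward votes from $c$ in numbers that differ by at most one. Each neighbour of $c$ then gets at most half that score plus $\alpha_1$. Let $H$ be a sufficiently large, polynomially bounded multiple of $\alpha_1$.

**Adding candidates.** The vertex candidates are unregistered. Give $p$ base score $H$, and give $t_e$ base score $H-(|e|-1)u$. Then $t_e$ has at most $H$ points exactly when a vertex of $e$ is added. All other candidates stay at or below $H$. So the solutions are the hitting sets.

**Deleting candidates.** Give $p$ base score $H-Ru$, and give each $t_e$ base score $H-u$. For each vertex $d$, add $\alpha_1$ copies of $\pi(d,p)$. Put $M=n\alpha_1^2+1$.

For each $c$ that is a vertex candidate or $p$, add $M$ rightward votes from $c+1$, and $H/\alpha_1$ rightward votes from the *guard* $c+\ell+1$. Add the mirror images of these votes on the left of $c$.

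($\Rightarrow$) Deleting an independent set of size $R$ gives $p$ score $H$, and nobody has more.

($\Leftarrow$) Suppose that at most $R$ deletions make $p$ win. Apart from its base votes, only the votes $\pi(d,p)$ can give points to $p$. So its score is at most $H+n\alpha_1^2$.

The first surviving candidate at or beyond a guard has at least $H$ points. If one of the $\ell$ candidates between $c$ and that guard is deleted, this survivor gets at least $M$ further points and beats $p$. Hence all these neighbours survive, and $p$ needs at least $H$ points.

It follows that $p$ gains exactly $u$ points per deleted vertex candidate, and nothing otherwise. So exactly $R$ vertex candidates are deleted, and $p$ has score $H$. As no $t_e$ exceeds $H$, they form an independent set. ∎

## 5. Conclusion

For all domains satisfying (D1) and (D2), five ballot patterns determine where control for Approval and truncated scoring rules becomes hard. The borders for adding votes and for deleting votes differ, and for deleting votes a single swap per vote can cross it.

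The classification does not cover rules that give points to almost all candidates, such as Borda and Veto, or families with unboundedly many values. It also leaves open candidate control when the vector is part of the input. Finally, it would be interesting to drop (D2), which excludes single-peakedness on a circle, and to treat domains such as single-crossing elections that are not defined vote by vote.

## References

1. J. Bartholdi, C. Tovey, M. Trick. How hard is it to control an election? *Mathematical and Computer Modelling* 16, 1992.
2. M. de Berg, A. Khosravi. Optimal binary space partitions for segments in the plane. *International Journal of Computational Geometry and Applications* 22, 2012.
3. D. Black. On the rationale of group decision-making. *Journal of Political Economy* 56, 1948.
4. R. Downey, M. Fellows. *Parameterized Complexity*. Springer, 1999.
5. T. Ebenlendr, M. Krčál, J. Sgall. Graph balancing: a special case of scheduling unrelated parallel machines. *Algorithmica* 68, 2014.
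6. G. Erdélyi, M. Lackner, A. Pfandler. Computational aspects of nearly single-peaked electorates. *Journal of Artificial Intelligence Research* 58, 2017.
7. P. Faliszewski, E. Hemaspaandra, L. Hemaspaandra. The complexity of manipulative attacks in nearly single-peaked electorates. *Artificial Intelligence* 207, 2014.
8. P. Faliszewski, E. Hemaspaandra, L. Hemaspaandra, J. Rothe. The shield that never was: societies with single-peaked preferences are more open to manipulation and control. *Information and Computation* 209, 2011.
9. E. Hemaspaandra, L. Hemaspaandra, H. Schnoor. A control dichotomy for pure scoring rules. *AAAI*, 2014.
10. E. Hemaspaandra, H. Schnoor. Complexity dichotomies for unweighted scoring rules. arXiv:1604.05264, 2016.
11. A. Lin. The complexity of manipulating $k$-approval elections. *ICAART*, 2011.
12. F. Spieksma. On the approximability of an interval scheduling problem. *Journal of Scheduling* 2, 1999.
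13. C. Tovey. A simplified NP-complete satisfiability problem. *Discrete Applied Mathematics* 8, 1984.
14. Y. Yang. On the complexity of Borda control in single-peaked elections. *AAMAS*, 2017.
15. Y. Yang. On the complexity of constructive control under nearly single-peaked preferences. *ECAI*, 2020.
16. Y. Yang, J. Guo. The control complexity of $r$-Approval: from the single-peaked case to the general case. *Journal of Computer and System Sciences* 89, 2017. arXiv:1304.4471.

## Appendix: Proof of Lemma 8

We treat both statements together. *Case N* is $\ell$-Approval with notches, where we put $b=1$. *Case T* is the vector $(b,\dots,b,a)$ of length $\ell$.

Votes added to adjust the scores could themselves be deleted. We therefore give all candidates the same capacity, and encode the computation in the positions of the surviving ballots.

### Step 1: Layers

We will specify an integer $N\ge2$ and *layers* $t=1,\dots,T$. Each layer is a list of at least $N$ ballots, and each ballot has a *slot* in $\{1,\dots,S\}$. Put $\ell=S+3$.

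An *ordinary* ballot of layer $t$ in slot $i$ has support $[t\ell+i,(t+1)\ell+i-1]$. In Case T it gives its $a$ points to the leftmost candidate. A *starred* ballot differs as follows.

- In Case N, the leftmost approval is moved one step to the left. This is a notch, available by Lemma 2.
- In Case T, the $a$ points go to the rightmost candidate instead.

Our layers will have the following properties. In Case N, a layer has at most one starred ballot, and it shares its slot with an ordinary one. In Case T, a slot of a layer has at most two ballots, both of the same kind. Also in Case T, a starred ballot in slot $i$ is never followed in the next layer by an ordinary ballot in slot $i-1$.

Put $H=Nb+\rho$, where $\rho=0$ in Case N and $\rho=\max(0,2a-b)$ in Case T. Place $p$ far from the layers and give it score $H$ by single-peaked votes. If $\rho=0$, use $N$ votes that give it $b$. Otherwise use $N-1$ votes that give it $b$ and whose supports start at $p$, and two that give it $a$ and whose supports end at $p$. No neighbour of $p$ exceeds $H$.

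Let $R$ be the number of ballots in layers minus $TN$. The candidate $t\ell+S+1$ gets $b$ points from every ballot of layer $t$, and $(N+1)b>H$. So a solution keeps exactly $N$ ballots of each layer and deletes nothing else.

In Case N we may assume that a starred ballot survives only together with an ordinary ballot in its slot $i$. Otherwise, replace it by that ordinary ballot. Only the candidate $t\ell+i$ gains a point, and its new score is at most the old score of $t\ell+i-1$.

Let $s_1\le\dots\le s_N$ be the slots of the survivors of a layer. Its sorted lists of *entries* and of *exits* equal this list, with three exceptions.

- In Case N, a starred and an ordinary survivor in slot $i$ have entries $i-1$ and $i+1$.
- In Case T, two ordinary survivors in slot $i$ have entries $i$ and $i+1$.
- In Case T, two starred survivors in slot $i$ have exits $i-1$ and $i$.

**Claim.** *The candidate $p$ wins if and only if, for all $t<T$ and $j\le N$, the $j$-th exit of layer $t$ is at most the $j$-th entry of layer $t+1$.*

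In Case T, a candidate receives at most two portions of $a$ points, and these come from one slot of one layer. Since $\rho<a$ and $2a\le b+\rho$, one or two such portions act exactly like one portion of $b$ when the score is compared with $H$.

So, in both cases, for $0\le c<\ell$ the candidate $(t+1)\ell+c$ has score at most $H$ exactly when
$$\#\{\text{exits of layer }t\text{ above }c\}+\#\{\text{entries of layer }t+1\text{ at most }c\}\le N .$$
These inequalities, over all $c$, are equivalent to the stated condition. The remaining candidates of the layers meet only one layer and have score at most $H$. This proves the claim.

### Step 2: Registers

A *frame* is a layer with one ordinary ballot in each slot of $N$ *zones* $Z_1,\dots,Z_N$. Each zone is either $\{g_j\}$ or $\{g_j,g_j+2\}$, and $g_{j+1}\ge g_j+4$. We call register $j$ *idle* in the first case and *live* in the second. In the first frame all registers are idle and $g_j=4j$.

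In the intended solution, $s_j\in Z_j$ in every frame, and a live register holds 0 or 1 according as $s_j=g_j$ or $s_j=g_j+2$.

In an arbitrary solution, we will show that $s_j\ge g_j$ in every frame. We say that register $j$ is *marked* if $s_j>g_j$, and that it *overflows* if $s_j>\max Z_j$. An overflow means $s_j\ge g_{j+1}$, and is impossible for $j=N$.

A *shift* appends a frame in which some zones are moved one step to the right, subject to the spacing condition. The intended solution can follow a shift. In an arbitrary solution, a shift preserves the bounds $s_j\ge g_j$, all marks and all overflows.

### Step 3: Operations

To operate on registers $j$ and $j+1$, first use shifts to obtain $g_{j+1}=g_j+4$ and, if register $j+2$ exists, $g_{j+2}\ge g_j+20$. Then append the layers in the following table. Slots are relative to $g_j$, and all other zones are repeated unchanged.

| Operation | input zones | intermediate layers | output zones |
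|---|---|---|---|
| OR | $\{0,2\}$, and $\{4,6\}$ or $\{4\}$ | $(0,4,10)$ | $\{4\},\{8,10\}$ |
| Choice, Case N | $\{0\},\{4\}$ | $(0,3,3^*,9)$ | $\{1,3\},\{7,9\}$ |
| Choice, Case T | $\{0\},\{4\}$ | $(0,3,3,9)$ | $\{1,3\},\{7,9\}$ |
| AND, Case N | $\{0,2\},\{4,6\}$ | $(0,5,5,6)$, then $(5,5,5^*,11)$ | $\{5\},\{9,11\}$ |
| AND, Case T | $\{0,2\},\{4,6\}$ | $(0,5^*,5^*,9)$, then $(4^*,9,15)$ | $\{9\},\{13,15\}$ |

A further operation, *Test*, replaces a live zone $\{g_j,g_j+2\}$ by $\{g_j\}$.

These layers have the properties required in Step 1. Each operation increases the largest slot by $O(1)$, so $S$ and the number of shifts are polynomial in $N$ and the number of operations.

**Intended behaviour.** By the claim, the following transitions of $(s_j,s_{j+1})$ are allowed.

- *OR.* We have $(0,4)\to(0,4)\to(4,8)$. Every other input can go to $(4,10)$ and stay there.
- *Choice.* We have $(0,4)\to(0,9)\to(1,9)$ and $(0,4)\to(3,3)\to(3,7)$.
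- *AND, Case N.* The inputs $(0,4)$ and $(2,4)$ go through the ordinary pair $(5,5)$ in both layers and reach $(5,9)$. The input $(0,6)$ stays at $(0,6)$, then uses the pair with entries $(4,6)$, and reaches $(5,9)$. Finally, $(2,6)\to(5,6)\to(5,11)\to(5,11)$.
- *AND, Case T.* The inputs $(0,4)$ and $(0,6)$ go through $(0,9)$ and $(4,9)$ to $(9,13)$. The input $(2,4)$ uses the starred pair, with exits $(4,5)$, and goes through $(4,9)$ to $(9,13)$. Finally, $(2,6)\to(5,9)\to(9,15)\to(9,15)$.

So OR and AND put their result in register $j+1$ and leave register $j$ idle. Choice can produce the values $(0,1)$ or $(1,0)$. Test can be passed with the value 0.

**Arbitrary solutions.** By the claim, a value $s_k$ can decrease between consecutive layers only by one, and only into relative slot 3, 4 or 5. Hence the lower bounds, marks and overflows of all registers other than $j$ and $j+1$ are preserved. So is an overflow of register $j+1$, which means a relative slot of at least 20.

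For registers $j$ and $j+1$ we argue as follows, starting from $s_j\ge0$ and $s_{j+1}\ge4$.

- *OR.* In the output frame $s_j\ge4$, and hence $s_{j+1}\ge8$. If an input is marked, then $s_{j+1}\ge10$ already in the intermediate layer. So the output is marked.
- *Choice.* In the intermediate layer the $(j+1)$-st entry is at least 4. So either $s_{j+1}\ge9$ or $s_j=s_{j+1}=3$. The output is at least $(1,9)$ or at least $(3,7)$, and one output register is marked.
- *AND, Case N.* From the second intermediate layer on, $s_j\ge5$. So the output is at least $(5,9)$. If both inputs are marked, the first intermediate layer has $s_j\ge5$ and $s_{j+1}\ge6$. In the second, either $s_{j+1}\ge11$, or all three ballots in slot 5 survive and have indices $j-1,j,j+1$. In both cases $s_{j+1}\ge11$ in the output frame, so the output is marked.
- *AND, Case T.* The second intermediate layer has $s_j\ge4$, so the output is at least $(9,13)$. If both inputs are marked, the first intermediate layer has $s_j\ge5$ and $s_{j+1}\ge9$, and its $j$-th exit is at least 5. Then $s_j\ge9$ and $s_{j+1}\ge15$ in the second, so the output is marked.
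- *Test.* A marked register overflows afterwards, and existing overflows remain.

In particular, $s_j\ge g_j$ holds in all frames.

An OR with an idle right input *moves* a live register one place to the right. We need one more fact:

> $(*)$ If some register overflows, then some register still overflows after a shift, after a move, and after an AND followed by a Test of its output.

Only an overflow of register $j$ needs checking. It means $s_j\ge4$. For a move, register $j+1$ then overflows too. For an AND, both inputs are then marked, so the Test produces an overflow.

### Step 4: The formula

We reduce from Planar Monotone Rectilinear 3-SAT, which is NP-complete [2]. Each clause has at most three literals, all positive or all negative. The variables $x_1,\dots,x_\nu$ lie on a line. The positive clauses are drawn above it and the negative clauses below it, without crossings.

We may assume that each variable occurs with both signs. By repeating a literal, we may also assume that each clause has two or three occurrences.

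List the positive occurrences as they are drawn from left to right, followed by the negative occurrences from right to left. The list is grouped by literals in the order
$$x_1,\dots,x_\nu,\neg x_\nu,\dots,\neg x_1,$$
and no two clauses interleave in it.

Regard the live registers as a list. Moves can make two consecutive live registers adjacent. They can also free two adjacent idle registers at any place in the list, by moving all later live registers two steps to the right. Thus it suffices to let $N$ be twice the number of Choice operations. The construction has three phases.

1. Process the clauses in the order of their first occurrences. Since clauses do not interleave, the occurrences of each new clause are consecutive among those inserted so far. For a clause of size two, insert the outputs of one Choice there. For a clause of size three, insert the outputs $(y_1,y_2)$ and $(y_3,y_4)$ of two Choices, and replace $y_2,y_3$ by their AND. At least one register of the clause holds 1, and any single one can be made the only one.
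2. Combine the registers of each literal by OR.
3. For $i=\nu,\dots,1$, take the AND of the registers of $x_i$ and $\neg x_i$, which are now consecutive, and Test it.

All registers are idle in the last frame.

($\Rightarrow$) Given a satisfying assignment, let each clause put its only 1 on a true literal. Then every Test receives 0. The intended transitions give a solution of the DV instance.

($\Leftarrow$) Take a solution of the DV instance. At each Choice, assign 1 to one marked output and 0 to the other, and evaluate the OR and AND operations on these values. By Step 3, every register with value 1 is marked. Each clause contains a literal whose register has value 1 after phase 2.

Suppose that both $x_i$ and $\neg x_i$ have value 1. Then their Test produces an overflow. Phase 3 uses only the operations listed in $(*)$, so some register overflows in the last frame. But that frame has exactly $N$ ballots, and all of them survive, so no register overflows there. Hence the literals with value 1 are consistent, and they satisfy the formula. ∎
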